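# Spin/Phonon Entanglement in Molecular Magnets Survives at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a molecular spin in thermal equilibrium is entangled with the harmonic vibrations to which it is linearly coupled. For a spin 1/2, we trace out the residual modes exactly and keep the at most three collective modes selected by a singular value decomposition of the coupling. Unless the model is purely dephasing, this reduced state has distillable entanglement at every temperature and every nonzero coupling. Its negativity obeys the sharp law $-\ln\mathcal N\sim\kappa^2T\ln^2T/(16\Lambda)$ at high temperature. Here $\Lambda$ is the largest reorganization energy, $\kappa=5$ for one collective mode, and $\kappa=3$ for two or three. Omitting any collective mode makes the decay parametrically faster. At weak coupling the negativity vanishes to all orders, although the mutual information does not. Finally, an arbitrary finite-level system is entangled with its phonons at every temperature if and only if its Hamiltonian and coupling operators do not all commute.

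## I. Introduction

Molecular spins such as vanadyl phthalocyanine are promising qubits, and their lifetimes are limited by the vibrations of the surrounding framework. It is therefore natural to ask whether the spin becomes entangled with those vibrations or only classically correlated with them.

Younas, Zhang, Piryatinski and Bittner [1] approached this question by projecting the spin/phonon coupling onto three collective modes, with the remaining modes represented by Lindblad damping. At 65 K, and with a 200 T field bringing the spin near resonance, they computed the mutual information between the spin and each collective mode. They concluded that the spin becomes entangled with at least one of them. Mutual information, however, also counts classical correlations. Whether entanglement remains after thermalization, and how much, was left undecided.

Most related results suggest that it should disappear above a finite temperature. This happens in finite-dimensional systems [2], in spin lattices uniformly in their size [3], and in harmonic networks [4]. It is found numerically for a damped oscillator [5] and for a Kondo impurity [6]. Positivity of the partial transpose is also stable at high temperature under a class of bounded system/bath interactions [7].

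For a spin coupled to one oscillator, numerical work shows the thermal negativity fading at high temperature [8], and $2\times2$ minors of the partial transpose detect it at low temperature [9]. Entanglement with an arbitrarily hot bath is known to arise *dynamically* from a pure initial spin state [10,11]. To our knowledge, none of this work decides whether the equilibrium spin/boson state has a separability temperature.

Here we prove that it has none, except in the commuting case, and we find the exact leading decay rate of the negativity. The collective modes of Ref. [1] reproduce this rate when taken together, and no proper subset of them does. We use no resonance condition, Markov approximation or truncation of the phonon space.

## II. Theory

### A. System/bath decomposition

We set $\hbar=k_B=1$, fix a unit of energy, and write $\beta=1/T$. The Hamiltonian of Ref. [1] is

$$
H=H_0+(h+\lambda Gx)\cdot\sigma,\qquad H_0=\tfrac12\left(p\cdot p+x\cdot\Omega^2x\right). \tag{1}
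$$

Here $x\in\mathbb R^N$ collects finitely many normal coordinates, $\Omega>0$ is the diagonal frequency matrix, and $h$ is the Zeeman vector. The real $3\times N$ matrix $G$ of derivative couplings has rank $r\ge1$. We take $\lambda=1$ except when discussing weak coupling.

The projected modes span $\mathcal P=(\ker G)^\perp$, the space of right singular vectors with nonzero singular value. If $\Pi$ projects onto $\mathcal P$, then $G=G\Pi$, and $G$ is injective on $\mathcal P$. The largest reorganization energy is

$$
\Lambda=\tfrac12\|G\Omega^{-2}G^{\mathsf T}\|.
$$

Let $\rho=e^{-\beta H}/Z$. For a subspace $\mathcal S\subset\mathbb R^N$, let $\rho_{\mathcal S}$ be the reduced state of the spin and the modes in $\mathcal S$.

The negativity $\mathcal N$ is minus the sum of the negative eigenvalues of the partial transpose $\rho^{\rm PT}$. It vanishes for separable states and cannot increase when modes are discarded [12]. A state is distillable if its partial transpose has negative expectation in a vector of Schmidt rank two [13]. For a spin 1/2 this holds whenever $\mathcal N>0$.

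We call the model *collinear* if $h$ and all columns of $G$ are multiples of one vector $u$. In that case $H$ commutes with $u\cdot\sigma$, so $\rho$ is block diagonal in the spin and separable. This is the only exception.

**Theorem 1.** If the model is not collinear, then $\mathcal N(\rho)\ge\mathcal N(\rho_{\mathcal P})>0$ for every $0<T<\infty$.

**Theorem 2.** Suppose the model is not collinear, and let $\mathcal N$ denote either $\mathcal N(\rho)$ or $\mathcal N(\rho_{\mathcal P})$. As $T\to\infty$,

$$
-\ln\mathcal N=\frac{T}{16\Lambda}\big(\kappa\ln T+O(\ln\ln T)\big)^2,\qquad
\kappa=\begin{cases}5,&r=1,\\ 3,&r=2,3.\end{cases} \tag{2}
$$

At fixed $T$, there are constants $c,C>0$ such that for small $\lambda$,

$$
c\,\lambda^{-2}\ln^2\lambda\le-\ln\mathcal N\le C\,\lambda^{-2}\ln^2\lambda. \tag{3}
$$

The proofs, given in Secs. B–D, treat three regimes together:

1. $\beta$ is fixed and $\lambda=1$.
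2. $\beta\to0$ and $\lambda=1$.
3. $\beta$ is fixed and $\lambda\to0$.

Positive constants $c,C$ may change from line to line. They depend only on $h,G,\Omega$, and on $\beta$ when it is fixed. The parameter

$$
\delta=\lambda\beta^{3/2}
$$

is bounded in each regime. It measures the change of the dimensionless field $\lambda\beta Gx$ over one thermal wavelength $\sqrt\beta$.

### B. Thermalized projected modes

For a continuous field $b:[0,1]\to\mathbb C^3$, let $U[b](s,t)$ solve $\partial_sU=-(b(s)\cdot\sigma)U$ with $U(t,t)=1$. Then

$$
\det U=1,\qquad \|U(s,t)\|\le\exp\int_t^s|\operatorname{Re}b|. \tag{4}
$$

If $b(1-s)=\overline{b(s)}$, the second half of the evolution is the adjoint of the first, so

$$
U(1,0)=U(\tfrac12,0)^\dagger U(\tfrac12,0)>0. \tag{5}
$$

The Feynman–Kac formula [14], applied term by term to the Dyson series, gives

$$
\langle x|e^{-\beta H}|y\rangle=\langle x|e^{-\beta H_0}|y\rangle\;\mathbb E\,U[\beta(h+\lambda Gq)](1,0). \tag{6}
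$$

Here $q(s)$ is the Gaussian oscillator bridge from $y$ to $x$, with imaginary time rescaled to $[0,1]$. Closed paths weighted by the free Gibbs state form a stationary Gaussian process $q_\circ$. Its covariance at time separation $s$ is

$$
\Sigma(s)=\frac{\cosh\beta\Omega(s-\frac12)}{2\Omega\sinh(\beta\Omega/2)}.
$$

On $\mathcal P$, define $\Sigma_{\mathcal P}(s)=\Pi\Sigma(s)\Pi$ and $M(s)=\Sigma_{\mathcal P}(s)\Sigma_{\mathcal P}(0)^{-1}$. Since $\Sigma(s)>0$, the matrix $M(s)$ is invertible for every $s$. Also $M(1-s)=M(s)$ and $M(0)=1$.

To trace out the residual modes, put $x=X+Y$ and $y=X'+Y$ with $X,X'\in\mathcal P$, and integrate over $Y\perp\mathcal P$. The free kernel factors into a Gaussian in $x+y$ and a Gaussian in $x-y$. Hence $Y$ has the same distribution as for closed paths conditioned on $\Pi q_\circ(0)=\bar X=(X+X')/2$. With $Z_0=\operatorname{Tr}e^{-\beta H_0}$ taken over the phonons, we obtain

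$$
\langle X|\rho_{\mathcal P}|X'\rangle=\frac{Z_0}{Z}\,\rho_0(X,X')\;\mathbb E\,U[\beta(h+\lambda G\Pi q)](1,0), \tag{7}
$$

where

$$
\rho_0(X,X')=\frac{\exp\left[-\frac12\bar X\cdot\Sigma_{\mathcal P}(0)^{-1}\bar X-\frac12(X-X')\cdot\Omega^2\Sigma(0)(X-X')\right]}{\sqrt{\det 2\pi\Sigma_{\mathcal P}(0)}},
$$

$$
\Pi q(s)=M(s)\bar X+\Pi\,\frac{\sinh\beta\Omega(s-\frac12)}{2\sinh(\beta\Omega/2)}(X-X')+\xi(s).
$$

The noise $\xi$ has the law of $\Pi q_\circ(s)-M(s)\Pi q_\circ(0)$. It vanishes at $s=0$ and $s=1$, because the projected coordinates determine the field completely.

Three estimates follow directly from $\Sigma$.

- As $\beta\to0$, we have $\Sigma(s)=T\Omega^{-2}+O(\beta)$ and $M(s)=1+O(\beta^2)$, both in $C^1[0,1]$.
- In every regime, $\mathbb E|\xi(s)-\xi(t)|^2\le C\beta|s-t|$. By the theorems of Kolmogorov and Fernique, each exponential moment of the Hölder-$\frac13$ norm of $\xi/\sqrt\beta$ is uniformly bounded.
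- We have $2Z_0\le Z\le CZ_0$. The lower bound is the Peierls–Bogoliubov inequality. For the upper bound, Eqs. (4) and (6) and Jensen's inequality give $Z\le2Z_0\,\mathbb E\,e^{\beta|h+\lambda Gq_\circ(0)|}$.

### C. Spin locked to displaced modes

At a large displacement, the spin follows the direction of the local field, with exponentially few thermal flips. That direction changes by an algebraically small angle over one thermal wavelength, where the vibrational state is still coherent. We now show that the second effect eventually dominates and produces entanglement.

Choose $X_0\in\mathcal P$ to minimize $X_0\cdot\Sigma_{\mathcal P}(0)^{-1}X_0$ subject to $|GX_0|=1$. For a large parameter $a$, set

$$
X_*=\frac{aX_0}{\lambda\beta},\qquad m(s)=GM(s)X_0.
$$

The Gaussian cost of this displacement is

$$
I=\tfrac12X_*\cdot\Sigma_{\mathcal P}(0)^{-1}X_*=\frac{a^2}{2\lambda^2\beta^2\|G\Sigma(0)G^{\mathsf T}\|}. \tag{8}
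$$

The curve $m$ is bounded in $C^1$, stays away from zero, and satisfies $|m(0)|=|m(1)|=1$. Define

$$
\nu=\begin{cases}\beta/a,&r=1,\\ 1,&r\ge2,\end{cases}\qquad \eta=\delta\nu,\qquad\theta=\eta/a.
$$

**Lemma 1.** Suppose the model is not collinear. In any of the three regimes, let $a\to\infty$ in such a way that

$$
\theta^{-2}e^{-2a\min_s|m(s)|}\to0. \tag{9}
$$

Put $X=X_*+\sqrt\beta\,v$ and $X'=X_*+\sqrt\beta\,v'$. There is an orthonormal spin basis $f_1,f_2$ in which, uniformly for $|v|,|v'|\le2$,

$$
\langle X|\rho_{\mathcal P}|X'\rangle=w\,\chi(v)\chi(v')\,g(v,v')
\begin{pmatrix}1+o(1)&\theta\,[\,\overline{j(v')}+o(1)]\\ \theta\,[\,j(v)+o(1)]&\theta^2[\,j(v)\overline{j(v')}+o(1)]\end{pmatrix}. \tag{10}
$$

The scalar factors are positive and satisfy $w\ge c\beta^{r/2}e^{-I}$, $|\ln\chi|\le C\sqrt I$ and $c\le g\le C$. The map $j:\mathcal P\to\mathbb C$ is real-linear, with $c\le\|j\|\le C$.

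*Proof.* The field in Eq. (7) has the form

$$
b(s)=b_*(s)+\delta\zeta(s),\qquad b_*(s)=a\,m(s)+\beta h.
$$

The random curve $\zeta$ lies in the range of $G$, with $\zeta(1)=Gv$ and $\zeta(0)=Gv'$. Let $K$ be one plus its Hölder-$\frac13$ norm. By Sec. B, $\mathbb E e^{CK}$ is uniformly bounded for each $C$.

*Step 1: an exact moving frame.* Put $n=b_*/|b_*|$. Then $|n'|=O(\nu)$. This is immediate for $r\ge2$. For $r=1$ it follows from $b_*\times b_*'=a\beta\,h\times m'$.

Under $U[b_*]$, the Bloch vector $e$ of a normalized solution obeys $e'=-2[b_*-(b_*\cdot e)e]$. Its angle $\varphi$ from $-n$ therefore satisfies

$$
(\cos\varphi)'\ge2|b_*|\sin^2\varphi-|n'|\sin\varphi.
$$

Thus a cap of radius $C\nu/a$ about $-n(s)$ is forward invariant. Since $n(1)=n(0)$, Brouwer's theorem gives a unit eigenvector $f_1$ of $U[b_*](1,0)$ in this cap. Reversing time gives an eigenvector $f_2$ whose trajectory stays in the opposite cap. The first solution grows and the second decays. By Eq. (5), their eigenvalues are positive and $f_1\perp f_2$.

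Let $R(s)$ have the two normalized solutions as its columns. Then $R(0)=R(1)=(f_1,f_2)$, and $R(s)$ is unitary up to $O(1/a)$. Each column has speed $|b_*|\sin\varphi$, so $\|R'\|=O(\nu)$.

Let $\gamma_1$ and $-\gamma_2$ be the logarithmic growth rates of the two solutions. Both $\gamma_i$ equal $a|m(s)|+O(1)$. The matrix

$$
F(s)=e^{-\int_0^s\gamma_1}R(s)^{-1}U[b](s,0)R(0)
$$

satisfies $F(0)=1$ and

$$
F'=-\left[\begin{pmatrix}0&0\\0&\gamma\end{pmatrix}+W\right]F,\qquad \gamma=\gamma_1+\gamma_2,\qquad W=\delta R^{-1}(\zeta\cdot\sigma)R. \tag{11}
$$

*Step 2: the off-diagonal coupling.* Define

$$
j(v)=-\frac{f_2^\dagger(Gv\cdot\sigma)f_1}{2\nu}.
$$

Then $W_{21}(1)=-2\eta\,j(v)$ and $W_{12}(0)=-2\eta\,\overline{j(v')}$. If $e_1$ is the Bloch vector of $f_1$, then $|j(v)|=|Gv\times e_1|/(2\nu)$.

For $r\ge2$, some unit $v\in\mathcal P$ has $Gv\perp e_1$, so $c\le\|j\|\le C$. For $r=1$, let the unit vector $u$ span the range of $G$. Then

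$$
|u\times e_1|=|u\times n(0)|+O(\nu/a)=\nu\big(|u\times h|+o(1)\big).
$$

Noncollinearity means $u\times h\ne0$, which gives the same bounds on $j$.

These endpoint values and $\|R'\|=O(\nu)$ show that $W_{12}$ and $W_{21}$ have Hölder norm at most $C\eta K$. Moreover, $\|W\|\le CK$ and $W_{11}=-\delta\,n\cdot\zeta+O(K/a)$.

*Step 3: expansion in spin flips.* Expand Eq. (11) in the off-diagonal part of $W$. The diagonal propagators are

$$
\phi_1(s,t)=e^{-\int_t^sW_{11}},\qquad \phi_2(s,t)=e^{-\int_t^s(\gamma+W_{22})}.
$$

Consider a term with $k$ flips and at least $l\le k$ intervals spent in state 2. Integrate those $l$ durations over $(0,\infty)$, using $\gamma\ge ca$, and the other free durations over a simplex. This bounds the term by

$$
e^{CK}\frac{(C\eta K)^k}{(ca)^l\,(k-l)!}.
$$

Summing the higher terms with $l=1,2,3$, respectively, gives at $s=1$

$$
\begin{aligned}
F_{11}&=\phi_1(1,0)+O(e^{CK}/a),\\
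F_{21}&=-\int_0^1\phi_2(1,t)W_{21}(t)\phi_1(t,0)\,dt+O(\theta e^{CK}/a),\\
F_{22}&=\phi_2(1,0)+\iint_{t<s}\phi_2(1,s)W_{21}(s)\phi_1(s,t)W_{12}(t)\phi_2(t,0)\,dt\,ds+O(\theta^2e^{CK}/a).
\end{aligned} \tag{12}
$$

The expression for $F_{12}$ is the time reverse of that for $F_{21}$.

Each $\phi_2$ inside an integral confines its flip to within $O(1/a)$ of an endpoint, where $\gamma=2a+O(1)$. It therefore contributes a factor $1/(2a)$ to leading order. By the Hölder bound, the adjacent entry of $W$ can be replaced by its endpoint value. Writing $\phi=\exp(\delta\int_0^1n\cdot\zeta)$, we find

$$
\left(F_{11},\frac{F_{21}}\theta,\frac{F_{12}}\theta,\frac{F_{22}-\phi_2(1,0)}{\theta^2}\right)
=\phi\left(1,\;j(v),\;\overline{j(v')},\;j(v)\overline{j(v')}\right)+O(a^{-1/3}e^{CK}).
$$

Condition (9) gives $\phi_2(1,0)/\theta^2=o(1)e^{CK}$. After averaging, all errors are $o(1)$, and $c\le\mathbb E\phi\le C$.

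*Step 4: the scalar factors.* Take

$$
w=\frac{Z_0}{Z}\,e^{\int_0^1\gamma_1}\rho_0(X_*,X_*),\qquad
\chi(v)=\exp\left[-\tfrac12\sqrt\beta\,v\cdot\Sigma_{\mathcal P}(0)^{-1}X_*\right].
$$

The rest of $\rho_0(X,X')$ is a Gaussian in $v,v'$ with bounded coefficients. Its product with $\mathbb E\phi$ is $g$. The stated bounds follow from Sec. B. ∎

We now test a $2\times2$ minor of the partial transpose, as in Ref. [9], but use two vibrational positions in place of two number states.

Choose a unit $v_0$ with $|j(v_0)|\ge c$, a small $\epsilon>0$, and $t\in\mathbb C$ with $|t|=\epsilon$ and $t\,j(v_0)<0$. Define

$$
\Psi(v)=\chi(v)^{-1}\left[\theta^{-1}\mathbf 1_{|v|<\epsilon}\,f_2+t\,\mathbf 1_{|v-v_0|<\epsilon}\,f_1\right].
$$

Partial transposition exchanges $v$ and $v'$ in Eq. (10). Apart from a common positive factor, both diagonal contributions to $\langle\Psi|\rho_{\mathcal P}^{\rm PT}|\Psi\rangle$ are $O(\epsilon^2)+o(1)$, because $j(0)=0$. The cross terms evaluate $j$ near $v_0$ and sum to at most $-c\epsilon+C\epsilon^2+o(1)$.

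For a fixed small $\epsilon$, the expectation is therefore at most $-c\beta^rw$. Since $\|\Psi\|^2\le C\beta^{r/2}\theta^{-2}e^{C\sqrt I}$,

$$
\mathcal N(\rho_{\mathcal P})\ge c\,\beta^r\theta^2e^{-I-C\sqrt I}. \tag{13}
$$

In regime 1, $\theta\ge c/a^2$, so Eq. (9) holds as $a\to\infty$. One sufficiently large $a$ proves **Theorem 1**.

In regime 2, $|m|=1+O(\beta^2)$ and $\theta^2\ge\beta^\kappa/a^4$. Thus Eq. (9) holds for $2a=\kappa\ln T+5\ln\ln T$. Equation (8) gives $I=a^2T(1+O(\beta^2))/(4\Lambda)$. Hence Eq. (13) proves the upper bound on $-\ln\mathcal N$ in Eq. (2).

In regime 3, $\theta\ge c\lambda/a^2$, and Eq. (9) holds for $a=C\ln(1/\lambda)$ with $C$ large. This proves the upper bound in Eq. (3).

### D. The separable part of the thermal state

For the matching bounds, we show that smaller displacements contribute a separable operator. We use a matrix-valued phase-space weight, an idea applied to pure dephasing by Pernice and Strunz [15]. To obtain the sharp constant, we match the wave packets to the thermal wavelength.

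Let $|z\rangle$, with $z=(x,p)$, be the Gaussian packet centered at $z$ with position variance $\beta/2$ and momentum variance $1/(2\beta)$ in each mode. Let $\pi_z$ be the projector onto $e^{-\beta H_0/2}|z\rangle$, and put

$$
\mu(dz)=\frac{\langle z|e^{-\beta H_0}|z\rangle}{Z_0}\frac{dz}{(2\pi)^N}.
$$

Under this probability measure, $x$ and $p$ are independent centered Gaussians. Their covariances are $\Sigma(0)+\beta/2$ and $\Omega^2\Sigma(0)+1/(2\beta)$.

Write $\mathsf c_s=\cosh\beta\Omega(s-\frac12)$ and $\mathsf s_s=\Omega^{-1}\sinh\beta\Omega(s-\frac12)$. Define

$$
x_z(s)=\mathsf c_sx-i\mathsf s_sp,\qquad b_z=\beta(h+\lambda Gx_z),\qquad \ell(z)=\int_0^1|\operatorname{Re}b_z|.
$$

By Eqs. (4) and (5), the matrix $A_0(z)=U[b_z](1,0)$ satisfies $e^{-\ell}\le A_0\le e^\ell$.

**Lemma 2.** There are Hermitian $2\times2$ matrices $A(z)$ such that

$$
\rho=\frac{Z_0}{Z}\int A(z)\otimes\pi_z\,\mu(dz),\qquad \|A-A_0\|\le C\delta^2e^\ell. \tag{14}
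$$

They are positive whenever $\delta^2e^{2\ell}\le c$. For $r=1$ in regime 2, the weaker condition $\beta^2\delta^2e^{2\ell}\le c$ suffices.

*Proof.* With $\hat x(s)=\mathsf c_s\hat x-i\mathsf s_s\hat p$, the Dyson series reads

$$
e^{-\beta H}=e^{-\beta H_0/2}\;\mathcal T e^{-\beta\int_0^1(h+\lambda G\hat x(s))\cdot\sigma\,ds}\;e^{-\beta H_0/2}.
$$

With the outer factors included, it converges in norm because $\hat x$ is bounded relative to $H_0^{1/2}$.

For a linear form $\hat J$ in $\hat x,\hat p$, antinormal ordering gives, order by order,

$$
e^{\hat J}=\int e^{J(z)-\frac12\langle0|\hat J^2|0\rangle}\,|z\rangle\langle z|\,\frac{dz}{(2\pi)^N}.
$$

Also $[\hat x(s),\hat x(t)^{\mathsf T}]=-\Omega^{-1}\sinh\beta\Omega(s-t)$. The weight of a time-ordered product of coordinates is therefore given by Wick's rule, with mean $x_z(s)$ and contraction

$$
\Delta(s,t)=-\frac{\sinh\beta\Omega|s-t|}{2\Omega}-\frac\beta2\,\mathsf c_s\mathsf c_t+\frac1{2\beta}\,\mathsf s_s\mathsf s_t=O(\beta).
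$$

Set $D=\lambda^2\beta^2G\Delta G^{\mathsf T}=O(\delta^2)$. Resumming the uncontracted factors into $U=U[b_z]$ gives

$$
A=\sum_{k\ge0}\;\sum_{\rm pairings}\int_{s_1<\dots<s_{2k}}\;\prod_{(i,i')}D_{\alpha_i\alpha_{i'}}(s_i,s_{i'})\;
U(1,s_{2k})\sigma_{\alpha_{2k}}\cdots U(s_2,s_1)\sigma_{\alpha_1}U(s_1,0), \tag{15}
$$

with spin indices summed. The rearrangement is justified because the fully expanded series is absolutely bounded by $e^{C(1+|z|)}$, which is $\mu$-integrable.

The kernel $D$ is real, symmetric, and invariant under $(s,t)\mapsto(1-s,1-t)$. Hence $A$ is Hermitian. There are $(2k-1)!!$ pairings, and the simplex has volume $1/(2k)!$. By Eq. (4), the $k$th term has norm at most $e^\ell(C\delta^2)^k/k!$. This proves Eq. (14), and $A_0\ge e^{-\ell}$ gives the first positivity condition.

For $r=1$, choose spin axes so that $b_z\cdot\sigma=b_\parallel(s)\sigma_3+\varepsilon\sigma_1$, where $\varepsilon=\beta|u\times h|$. Every inserted matrix in Eq. (15) is now $\sigma_3$. At $\varepsilon=0$ all factors commute, so

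$$
A=e^{d/2}A_0,\qquad d=\int_0^1\!\!\int_0^1D_{33}=O(\delta^2).
$$

Put $E=e^{-d/2}A-A_0$. Both $A_0$ and $E$ are entire in $\varepsilon$. On the complex unit disk they are bounded by $Ce^\ell$ and $C\delta^2e^\ell$, respectively. Conjugation by $\sigma_3$ shows that their diagonal entries are even in $\varepsilon$ and their off-diagonal entries are odd. Since $E$ vanishes at $\varepsilon=0$, Schwarz's lemma gives

$$
(A_0)_{\rm off}=O(\beta e^\ell),\qquad E_{\rm off}=O(\beta\delta^2e^\ell),\qquad E_{\rm diag}=O(\beta^2\delta^2e^\ell).
$$

Consequently,

$$
\det(A_0+tE)=1+O(\beta^2\delta^2e^{2\ell}),\qquad0\le t\le1.
$$

Under the weaker condition, no eigenvalue crosses zero along this Hermitian path. Hence $A>0$. ∎

Lemma 2 shows that $A(z)\ge0$ for $\ell\le\ell_0$. Here $2\ell_0=\kappa\ln T-C$ in regime 2, and $\ell_0=\ln(1/\lambda)-C$ in regime 3. This part of the integral (14) is separable. Bounding the trace norm of the partial transpose of the remainder gives

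$$
\mathcal N(\rho)\le C\int_{\ell>\ell_0}e^\ell\,d\mu. \tag{16}
$$

The function $\ell$ depends only on $x$. Write $x=(\Sigma(0)+\beta/2)^{1/2}y$ with $y$ a standard Gaussian vector. Then $\ell\le\beta|h|+\tau|y|$, where

$$
\tau=\lambda\beta\max_s\big\|G\mathsf c_s(\Sigma(0)+\beta/2)^{1/2}\big\|.
$$

Radial integration in Eq. (16) yields

$$
\mathcal N(\rho)\le C\left(\frac{\ell_0}{\tau}\right)^N\exp\left[\ell_0-\frac{(\ell_0-\beta|h|)^2}{2\tau^2}\right].
$$

In regime 2, $\tau^2=2\beta\Lambda(1+O(\beta^2))$. In regime 3, $\tau$ is proportional to $\lambda$. These give the lower bounds on $-\ln\mathcal N$ in Eqs. (2) and (3). Since $\mathcal N(\rho_{\mathcal P})\le\mathcal N(\rho)$, **Theorem 2** follows for both states. ∎

The same laws hold for the trace distance to the separable states. The remainder in Eq. (16) bounds that distance from above. The normalized witness $(|\Psi\rangle\langle\Psi|)^{\rm PT}/\|\Psi\|^2$, whose norm is at most one, bounds it from below.

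### E. Spin-phonon correlation with individual modes

Reference [1] examines one projected mode at a time. At high temperature, such marginals contain a vanishing fraction of the negativity.

**Theorem 3.** For every proper subspace $\mathcal S\subsetneq\mathcal P$, there is $c>0$ such that $\mathcal N(\rho_{\mathcal S})\le e^{-cT^{3/2}}$ for all large $T$.

*Proof.* We may assume $\mathcal S\ne0$, and we let constants depend on $\mathcal S$. The Gaussian state $\pi_z$ has a covariance independent of $z$ and a mean momentum depending only on $p$. Its mean position is $Lx$, where

$$
L=\left[\cosh(\beta\Omega/2)+\beta\Omega\sinh(\beta\Omega/2)\right]^{-1}=1+O(\beta^2).
$$

These facts follow by conjugating the annihilation operator $\hat x/\beta+i\hat p$ with $e^{-\beta H_0/2}$. The reduction of $\pi_z$ to $\mathcal S$ thus depends on $x$ only through $\Pi_{\mathcal S}Lx$.

Split $x=x'+x''$, where $x'=\mathbb E_\mu[x\,|\,\Pi_{\mathcal S}Lx]$. Then $x''$ is independent of $(x',p)$, and $x''/\sqrt T$ is a uniformly nondegenerate Gaussian on $\ker\Pi_{\mathcal S}L$. In the reduced form of Eq. (14), we may replace $A$ by its average $\bar A$ over $x''$.

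Choose a unit vector $y_0\in\mathcal P$ orthogonal to $\mathcal S$. The range of $x'$ tends to $\Omega^{-2}\mathcal S$, on which $\Pi_{\mathcal S}$ is injective. For nonzero vectors in that space, $\Pi x'$ and $y_0$ are therefore linearly independent. Compactness gives, for small $\beta$,

$$
|Gx'\times Gy_0|\ge c|x'|. \tag{17}
$$

Put $a=\beta|Gx'|$. We claim that $\bar A>0$ when $a\le T^{1/4}$ and $|p|\le\epsilon T^{5/4}$, for a small fixed $\epsilon$. In this region the average of $e^\ell$ is at most $Ce^a$, so the average of $\|A-A_0\|$ is at most $C\beta^3e^a$. For $a\le1$, the claim follows from $A_0\ge e^{-\ell}$.

For $a\ge1$, consider the two events that $x''/\sqrt T$ lies in a small fixed ball about $0$ or about $L^{-1}y_0$. Each has probability at least $c$. By Eq. (17), the directions of $\bar b=\beta(h+Gx)$ on the two events are at least $c\sqrt\beta/a$ apart.

Let $\psi$ be a unit spinor with Bloch vector $e$. Throughout at least one of the events, $|e-\bar b/|\bar b||\ge c\sqrt\beta/a$. The overlap of $\psi$ with the lower eigenvector of $\bar b\cdot\sigma$ is half this distance. Hence

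$$
\|e^{-\bar b\cdot\sigma/2}\psi\|\ge c\,e^{a/2}\sqrt\beta/a.
$$

On the same event, $|b_z-\bar b|\le C(\beta^3|x|+\beta^2|p|)\le C\epsilon\sqrt\beta/a$. For small $\epsilon$, Duhamel's formula gives the same lower bound, with a smaller constant, for $\|U[b_z](\frac12,0)\psi\|$. Using Eq. (5), and $A_0\ge0$ outside the event, we obtain

$$
\psi^\dagger\bar A\psi\ge e^a\left(c\beta/a^2-C\beta^3\right)>0.
$$

The excluded region has probability at most $Ce^{-cT^{3/2}}$, since $\beta Gx'$ has variance $O(\beta)$ and $p$ has variance $O(T)$. As $\int e^{2\ell}d\mu\le C$, the Cauchy–Schwarz inequality bounds its contribution as in Eq. (16). ∎

Mutual information also behaves differently from entanglement at weak coupling. Let $G_k$ be the $k$th column of $G$, and let $S_k(s)$ be the connected imaginary-time autocorrelation of $G_k\cdot\sigma$ for the free spin. It is positive when $G_k\neq0$. First-order perturbation theory gives

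$$
\langle\sigma\cdot Gx\rangle-\langle\sigma\rangle\cdot\langle Gx\rangle=-\lambda\beta\sum_k\int_0^1\Sigma_{kk}(s)S_k(s)\,ds+O(\lambda^2).
$$

Thus $\rho_{\mathcal P}$ differs from the product of its marginals at first order. By Pinsker's inequality, its mutual information is at least $c\lambda^2$. Its negativity, by Eq. (3), is smaller than every power of $\lambda$.

### F. Higher spins and crystal fields

Many molecular magnets have more than two spin levels. We therefore consider

$$
H=H_0+H_S+V(x),\qquad V(x)=\sum_kV_kx_k,
$$

with arbitrary Hermitian matrices $H_S,V_k$ of finite dimension.

**Theorem 4.** If $H_S,V_1,\dots,V_N$ all commute, the Gibbs state is separable between the system and the phonons at every temperature. Otherwise it is distillable at every $0<T<\infty$.

*Proof.* In the commuting case, a common eigenbasis gives a separable decomposition.

Otherwise, the matrices have a common irreducible invariant subspace of dimension at least two. Projection onto it is a local operation, so we restrict to it. Some $V_k$, say $V_1$, is then not a scalar. Let $P_1$ project onto its lowest eigenspace and let $P_2=1-P_1$. Let $\Gamma>0$ be the restriction of $V_1-\min\operatorname{spec}V_1$ to the range of $P_2$.

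In the matrix version of Eq. (6), shift both endpoints by $a/\beta$ along the first coordinate. Up to a scalar, the generator becomes

$$
a\,m(s)\,P_2\Gamma P_2+W(s),\qquad W=\beta\big(H_S+V(q)\big),\qquad m(s)=\frac{\cosh\beta\omega_1(s-\frac12)}{\cosh(\beta\omega_1/2)}.
$$

Here $q$ is the unshifted bridge from $y$ to $x$. There are two cases.

*Case A: $P_2V_kP_1\ne0$ for some $k$.* Take $\eta=1$. The endpoint block $W_{21}(1)$ is a nonconstant affine function of $x$.

*Case B: every $V_k$ commutes with $P_1$.* Irreducibility forces $P_2H_SP_1\ne0$. Take $\eta=1/a$, and pass to the Schrieffer–Wolff frame [16]

$$
R(s)=e^{S/(a\,m(s))},\qquad S=-\beta\left(\Gamma^{-1}P_2H_SP_1-\text{h.c.}\right).
$$

Since $[V_1,S]$ cancels the off-diagonal blocks of $\beta H_S$, the new off-diagonal blocks of $W$ have Hölder norm $O(K/a)$. Here $K$ is one plus the Hölder-$\frac13$ norm of $q$. Moreover,

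$$
aW_{21}(1)\to\text{const}+\beta P_2[V(x),S]P_1.
$$

The derivative of this limit with respect to $x_1$ is $-\beta^2P_2H_SP_1\ne0$. The limit of $aW_{12}(0)$ is the adjoint of the same function at $y$, because $m'(0)=-m'(1)$ and $S^\dagger=-S$.

In both cases, the norm bounds leading to Eq. (12) apply to blocks without change. The endpoint integrals now give $(a\Gamma)^{-1}$ in place of $1/(2a)$. Rescale the second block by $a/\eta$ on each side, and remove the positive scalar factors $w\chi(x)\chi(y)$. By dominated convergence, the thermal kernel tends pointwise to

$$
\mathcal K(x,y)=\big(P_1+j(x)\big)\,\mathcal K_1(x,y)\,\big(P_1+j(y)\big)^\dagger.
$$

Here $\mathcal K_1$ is the continuous kernel of $e^{-\beta P_1HP_1}$ on the range of $P_1$. The function $j(x)=-\Gamma^{-1}\lim W_{21}(1)/\eta$ is affine and nonconstant.

Suppose $\rho^{\rm PT}$ were nonnegative on all vectors of Schmidt rank two. Its kernel is continuous, so all its two-point minors would be nonnegative. This property survives the rescalings and the limit, giving

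$$
|\psi^\dagger\mathcal K(y,x)\psi'|^2\le\big(\psi^\dagger\mathcal K(x,x)\psi\big)\big(\psi'^\dagger\mathcal K(y,y)\psi'\big).
$$

Take $\psi=f-j(x)^\dagger f$, with $f$ in the range of $P_2$. The right side vanishes, and $f$ and $\psi'$ are arbitrary. Therefore

$$
\big(j(y)-j(x)\big)\mathcal K_1(y,x)=0.
$$

Divide by $|y-x|$ and let $y\to x$ along the $k$th axis. Integration over $x$ then gives

$$
(\partial_kj)\operatorname{Tr}_{\rm ph}e^{-\beta P_1HP_1}=0.
$$

The partial trace is positive definite on the range of $P_1$, so $\partial_kj=0$ for every $k$. This contradicts the fact that $j$ is nonconstant. ∎

## III. Summary

A spin linearly coupled to harmonic vibrations has no separability temperature unless its Hamiltonian and coupling operators commute. For a spin 1/2, the projected modes of Ref. [1] retain distillable entanglement after all residual modes are traced out. Any dynamics that converges to this reduced equilibrium state in trace norm is therefore entangled at all sufficiently late times.

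At high temperature, the leading decay of the negativity depends only on the largest reorganization energy and the rank of the coupling. Resonance with a particular mode plays no role in it. The projected modes attain the rate of the full bath, while every proper subset loses its negativity much faster.

The surviving entanglement comes from rare, large displacements, where a real molecule will depart from the linear harmonic model. For weakly coupled molecular qubits, the upper bounds are the more practical conclusion: the equilibrium state is extremely close to separable even when its mutual information is detectable.

Our results concern the exact Gibbs state with finitely many modes. They do not describe the transients of the local Lindblad equation in Ref. [1], whose stationary state need not be $\rho_{\mathcal P}$. The sharp constant in Eq. (3) remains open, as does the question of whether the marginals in Theorem 3 become exactly separable.
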